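\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\glp}{{\sf GLP}}
\newcommand{\bg}{{\sf BG}}
\newcommand{\Ord}{{\sf Ord}}
\newcommand{\ic}[2]{{#2}_{\uparrow {#1}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}

\title{Pointwise Topological Completeness\\ for Transfinite Provability Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the logic of every Beklemishev--Gabelaia polytopology over every scattered space, at every point, in the language with one modality for each ordinal. A formula is satisfiable at a point if, and only if, it is $\glp$-consistent with a closed formula recording the rank of that point. Hence, for any ordinal $\Lambda>0$, such a polytopology is complete for $\glp_\Lambda$ exactly when the underlying space has height at least $e^{1+\Lambda}1$; below this bound its logic has one further closed axiom. The valuations used are explicit, depend only on ranks, and work equally well for the unrefined Icard topologies. For an arbitrary linear order $\Lambda$ of modalities, we show that $\glp_\Lambda$ is topologically complete if, and only if, no infinite descending sequence in $\Lambda$ has a lower bound.
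\end{abstract}

\section{Introduction}

In this article we compute, point by point, the logic of the spaces obtained by refining the Icard topologies of a scattered space into a model of transfinite provability logic. The logic $\glp_\Lambda$ is the version of Japaridze's polymodal provability logic with a modality $[\lambda]$ for each $\lambda<\Lambda$. It is Kripke incomplete when $\Lambda>1$, so one interprets its diamonds as the derived-set operators of an increasing sequence of scattered topologies.

Beklemishev and Gabelaia \cite{BG} proved that $\glp_\omega$ is complete for a polytopology on $\varepsilon_0$ built by taking a suitable maximal refinement at each stage. Polytopologies built in this way are called \emph{$\bg$-polytopologies}. Fern\'andez-Duque \cite{FD} extended the result to countable $\Lambda$. He also showed that, for such $\Lambda$, the unrefined Icard topologies suffice if valuations are restricted to an appropriate algebra, and Beklemishev and Wang \cite{BW} found an explicit algebra of periodic sets for $\Lambda=\omega$. Shamkanov \cite{Sha} gave an algebraic proof of the strong topological completeness of $\glp_\omega$. The uncountable case is left open in \cite{AF,Agu,BW}. The result closest to ours is the theorem of Aguilera \cite{Agu}: if $\varphi$ is consistent and $X$ is a sufficiently tall scattered space, then $\varphi$ is satisfiable in \emph{some} finite sequence of rank-preserving extensions of Icard topologies over an open subspace of $X$. That sequence depends on $\varphi$ and interprets only finitely many modalities.

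We interpret all modalities at once, allow \emph{every} choice of the refinements, and make no assumption on the height of $X$. To each ordinal $\alpha$ we attach a closed formula $\chi_\alpha$. Theorem \ref{main} says that, in any $\bg$-polytopology over any scattered space, $\varphi$ is satisfiable at a point of rank $\alpha$ in the topology of $[0]$ if, and only if, $\chi_\alpha\land\varphi$ is consistent with $\glp$. This identifies the logic of each such polytopology (Corollary \ref{logic}), and in particular gives completeness for all $\Lambda$, with the exact height bound. The satisfying valuations come from one explicit algebra of classes of ordinals, on which the derived-set operators of all these polytopologies agree with those of the Icard topologies. Thus we also obtain explicit complete general frames for every $\Lambda$.

Section \ref{sharp} shows that three natural strengthenings are false: one cannot allow arbitrary rank-preserving extensions, or infinite sets of formulas, or ask that the polytopology be canonical. We do not address completeness for the canonical topologies on the ordinals, for which see \cite{Gol}. In Section \ref{linear} we remove the remaining hypothesis, that the modalities be wellordered, and determine exactly the linear orders $\Lambda$ for which $\glp_\Lambda$ is topologically complete. For instance, $\glp_{\mathbb Z}$ is and $\glp_{\mathbb Q}$ is not.

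The main tool is a ``splitting lemma,'' which takes the place of the product lemma of \cite{Agu}. Rather than map a space onto smaller ones and pull their topologies back, we partition the points of rank at most $\zeta$ into open sets of prescribed heights, each of which accumulates at all points of higher rank. This only has to be checked at points of successor rank, where the refinements change nothing. The cyclic arrangement of the pieces comes from \cite{BG,Agu}, and the device of passing to the first hyperlogarithm below a threshold comes from the projections of \cite{Agu}. The layered induction in Lemma \ref{realize} is modeled on Beklemishev's J-trees \cite{Bek}, although the logic J is not needed.

\section{Preliminaries}

\subsection{The logic and its spaces}

Let $\Lambda$ be a linear order. The language $\mathcal L_\Lambda$ has a set of propositional variables, the Boolean connectives and constants, and an operator $\dia\lambda$ with dual $[\lambda]$ for each $\lambda\in\Lambda$. The logic $\glp_\Lambda$ (see \cite{BFJ}) is the normal modal logic axiomatized by
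\[
[\lambda]([\lambda]\varphi\to\varphi)\to[\lambda]\varphi,\qquad
[\lambda]\varphi\to[\mu]\varphi,\qquad
\dia\lambda\varphi\to[\mu]\dia\lambda\varphi\qquad(\lambda<\mu).
\]
We write $\glp$ for the union of the logics $\glp_\Lambda$ with $\Lambda$ an ordinal.

For a space $(X,\tau)$, let $d_\tau A$ be the set of limit points of $A$. Neighborhoods are always open. Given topologies $(\sigma_\lambda)_{\lambda\in\Lambda}$ on $X$, one interprets variables by subsets of $X$ and $\dia\lambda$ by $d_{\sigma_\lambda}$. A formula is \emph{satisfiable at $x$} if it is true at $x$ under some valuation. The structure is a \emph{$\glp_\Lambda$-space} if the topologies are scattered and, for $\lambda<\mu$, we have $\sigma_\lambda\subseteq\sigma_\mu$ and $d_{\sigma_\lambda}A\in\sigma_\mu$ for all $A\subseteq X$. Such spaces validate $\glp_\Lambda$ \cite{BBI}.

If $\tau$ is scattered, $\rho_\tau x$ is the Cantor--Bendixson rank of $x$, and the \emph{height} $ht(X,\tau)$ is the ordinal $\rho_\tau[X]$. We shall often use the following standard criterion (cf.\ \cite{BG}). A topology $\tau$ is scattered with rank function $r\colon X\to\Ord$ if, and only if, for every $x$:
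\begin{enumerate}[(R1)]
\item $x$ has a neighborhood $U$ with $ry<rx$ for all $y\in U\setminus\{x\}$;
\item every neighborhood of $x$ contains, for each $\beta<rx$, a point $y$ with $ry=\beta$.
\end{enumerate}
In a scattered space the sets $\{\rho_\tau\le\beta\}$ and $\{x\}\cup\{\rho_\tau<\rho_\tau x\}$ are open, and a set has the same limit points as its closure.

The topology $\ic1\tau$ is generated by $\tau$ and the sets $\{\rho_\tau>\beta\}$. Iterating this operation from $\ic0\tau=\tau$, and taking at limits the topology generated by the earlier ones, gives the \emph{generalized Icard topologies} $\ic\xi\tau$ of \cite{AF}.

\begin{defi}[\cite{BG}]
An \emph{$\ell$-extension} of a scattered topology $\tau$ is a topology $\sigma\supseteq\tau$ with the same rank function, such that each $\sigma$-neighborhood of a point of successor rank contains a $\tau$-neighborhood of that point. A topology is \emph{$\ell$-maximal} if it has no proper $\ell$-extension.
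\end{defi}

\begin{lemma}[Beklemishev--Gabelaia \cite{BG}]\label{bgmax}
Every scattered topology has an $\ell$-maximal $\ell$-extension. If $\tau$ is $\ell$-maximal, then $d_\tau A\in\ic1\tau$ for all $A\subseteq X$.
\end{lemma}

\subsection{Arithmetic}

Let $e\alpha=-1+\omega^\alpha$, $\ell 0=0$, and $\ell(\gamma+\omega^\beta)=\beta$. For $\xi>0$ we write $\xi=\xi'+\varsigma_\xi$, where $\varsigma_\xi=\omega^{\ell\xi}$ and $\xi'$ results from deleting one copy of $\varsigma_\xi$ from the end of the Cantor normal form of $\xi$. We need the following properties of the hyperexponentials $e^\xi$ and hyperlogarithms $\ell^\xi$ of Fern\'andez-Duque and Joosten \cite{FJ}; see also \cite{FD} and \cite[Section 2]{AF}.
\begin{enumerate}[({A}1)]
\item $e^0$ and $\ell^0$ are the identity, $e^1=e$, $\ell^1=\ell$, $e^{\xi+\delta}=e^\xi e^\delta$, and $\ell^{\xi+\delta}=\ell^\delta\ell^\xi$. Each $e^\xi$ is normal and fixes $0$.
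\item $\ell^\xi e^\xi\beta=\beta$, and $\alpha<e^\xi\beta$ implies $\ell^\xi\alpha<\beta$.
\item $\ell^\xi\alpha$ is non-increasing in $\xi$, and $\ell^\xi(\gamma+\alpha)=\ell^\xi\alpha$ if $\xi,\alpha>0$.
\item If $\xi$ is a limit, then $\ell^\nu\alpha=e^{\varsigma_\xi}\ell^\xi\alpha$ for all sufficiently large $\nu<\xi$.
\item Every $\alpha>0$ has the form $e^\delta\beta$, where $\beta$ is $1$ or additively decomposable.
\end{enumerate}
Thus $\ell^\xi$ maps $[0,e^\xi\beta)$ onto $[0,\beta)$, and $\ell^\xi=\ell^{\varsigma_\xi}\ell^\nu$ for $\xi'\le\nu<\xi$. If $\delta<\varsigma_\xi$, then $e^\delta e^{\varsigma_\xi}=e^{\varsigma_\xi}$. In particular, for limit $\xi$ the nonzero values of $e^{\varsigma_\xi}$ are epsilon numbers. We write
\[[0,\zeta]_\xi=\{\alpha\in\Ord:\ell^\xi\alpha\le\zeta\}.\]

\subsection{Periodic classes}

\begin{defi}[Coordinates]
Let $\xi>0$, let $\zeta$ be an ordinal, and put $b=e^{\varsigma_\xi}\zeta$. Each $\alpha\in[0,\zeta]_\xi$ receives \emph{coordinates} $c_{\xi,\zeta}(\alpha)=(j,\beta)$, with $\beta\le b$, as follows.
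\begin{itemize}
\item If $\xi=\nu+1$, write
\[\max(1,\ell^\nu\alpha)=\omega^{\zeta+1}\gamma+\omega^\zeta j+1+\beta,\qquad j<\omega,\quad\beta\le b.\]
In this case put $J_\xi=\omega$.
\item If $\xi$ is a limit, let $j\ge\xi'$ be least with $\ell^j\alpha\le b$, and let $\beta=\ell^j\alpha$. In this case put $J_\xi=[\xi',\xi)$.
\end{itemize}
\end{defi}

\begin{lemma}\label{coord}
The coordinates are well defined, and $j\in J_\xi$. Moreover:
\begin{enumerate}
\item $\ell^\xi\alpha=\ell^{\varsigma_\xi}\beta$.
\item If $\ell^\xi\alpha\le\zeta^*\le\zeta$, then $c_{\xi,\zeta}(\alpha)$ determines $c_{\xi,\zeta^*}(\alpha)$.
\item If $\xi$ is a limit, then $j$ is $\xi'$ or a successor.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\xi=\nu+1$. The remainder of $\max(1,\ell^\nu\alpha)$ modulo $\omega^{\zeta+1}$ is nonzero, because $\ell\ell^\nu\alpha\le\zeta$. So it lies in exactly one interval $(\omega^\zeta j,\omega^\zeta(j+1)]$, which gives $j$ and $\beta$. We have $\ell^\xi\alpha=\ell(1+\beta)=\ell\beta$, and the remainder modulo $\omega^{\zeta+1}$ determines the one modulo $\omega^{\zeta^*+1}$.

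Suppose $\xi$ is a limit. Then $j<\xi$ by (A4). The pair $(j,\beta)$ determines $\ell^\nu\alpha$ for all $\nu\ge j$, and the first two items follow. If $j>\xi'$ were a limit, then $\varsigma_j<\varsigma_\xi$, so (A4) would give $\ell^\nu\alpha=e^{\varsigma_j}\beta\le e^{\varsigma_j}b=b$ for all large $\nu<j$. This contradicts the choice of $j$.
\end{proof}

Congruences between ordinals will refer to their finite parts.

\begin{defi}
A \emph{cell of level $\xi$} is a class
\[C_{\xi,\zeta}(i,m,a)=\{\alpha\in[0,\zeta]_\xi: c_{\xi,\zeta}(\alpha)=(j,\beta)\text{ with }j\equiv i\ (\mathrm{mod}\ m)\text{ and }\beta\le a\},\]
where $i<m<\omega$ and $a\in\Ord$. A class of ordinals is \emph{periodic} if it is a finite Boolean combination of cells and classes $[0,\beta]_\xi$, $\xi\geq0$.
\end{defi}

The name follows \cite{BW}, although the definition is different.

\section{$\ell$-polytopologies}\label{secmain}

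In this section we state the main theorem and reduce it to two lemmas about periodic classes, whose proofs occupy Section \ref{secsplit}.

\begin{defi}
An \emph{$\ell$-polytopology} over a scattered space $(X,\tau)$ is a sequence $(\tau_\xi)_{\xi\in\Ord}$ in which $\tau_0=\tau$ and, for $\xi>0$, $\tau_\xi$ is an $\ell$-extension of $\tau_\xi^-$. Here $\tau^-_{\nu+1}=\ic1{(\tau_\nu)}$, and for limit $\xi$ the topology $\tau^-_\xi$ is generated by $\bigcup_{\nu<\xi}\tau_\nu$. It is a \emph{$\bg$-polytopology} if $\tau_\xi$ is $\ell$-maximal for all $\xi>0$.

The modality $\dia\lambda$ is interpreted by $\tau_{1+\lambda}$. We write $\rho$ for $\rho_\tau$, and $\rho_\xi$, $d_\xi$ for the rank function and derived-set operator of $\tau_\xi$.
\end{defi}

By Lemma \ref{bgmax}, there are $\bg$-polytopologies over every scattered space, and they validate $\glp$. Any initial segment of one can be continued, so nothing is lost by taking sequences of length $\Ord$. Over an ordinal with the initial segment topology they are the polytopologies of \cite{BG,FD}. At the other extreme is the \emph{Icard polytopology} $(\ic\xi\tau)_{\xi\in\Ord}$, the $\ell$-polytopology in which no extension is proper.

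The rank computation in the next lemma is essentially that of \cite{FD}.

\begin{lemma}\label{ranks}
In every $\ell$-polytopology:
\begin{enumerate}
\item $\rho_\xi=\ell^\xi\rho$, and $\tau_\xi$ is a rank-preserving extension of $\ic\xi\tau$.
\item $\{\rho_\nu\le\beta\}\in\tau_\xi$ for $\nu\le\xi$, and $\{\rho_\nu>\beta\}\in\tau_\xi$ for $\nu<\xi$.
\item\label{key} Let $\rho_\xi x$ be a successor and $U$ a $\tau_\xi$-neighborhood of $x$. If $\xi=\nu+1$, then $\rho_\nu[U]\supseteq(\gamma,\rho_\nu x)$ for some $\gamma<\rho_\nu x$. If $\xi$ is a limit, then $\rho_\nu[U]\supseteq[0,e^{\varsigma_\xi}\rho_\xi x)$ for all sufficiently large $\nu<\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that $\ell^\xi\rho$ satisfies (R1) and (R2) for $\tau^-_\xi$.

Let $\xi=\nu+1$. If $\rho_\nu x=0$, then $x$ is isolated. Otherwise write $\rho_\nu x=\gamma_0+\omega^\beta$. A $\tau_\xi^-$-neighborhood base at $x$ consists of the sets $V\cap\{\rho_\nu>\gamma\}$, where $\gamma_0\le\gamma<\rho_\nu x$ and $V\in\tau_\nu$ is as in (R1). With $x$ removed, such a set is mapped by $\rho_\nu$ onto $(\gamma,\rho_\nu x)$, which $\ell$ maps onto $[0,\beta)$.

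Let $\xi$ be a limit and $\beta=\ell^\xi\rho x$. By (A4), $\rho_\nu x=e^{\varsigma_\xi}\beta$ for all large $\nu<\xi$. A $\tau^-_\xi$-neighborhood base at $x$ consists of the sets $V\in\tau_\nu$ as in (R1), with $\nu$ large. Now $\rho_\nu$ maps $V\setminus\{x\}$ onto $[0,e^{\varsigma_\xi}\beta)$, which $\ell^{\varsigma_\xi}$ maps onto $[0,\beta)$.

This computes the ranks. At a point of successor rank these bases are also bases for $\tau_\xi$, which gives the third item. The second is clear. Finally, the Icard polytopology has the same rank functions, so $\ic\xi\tau$ is generated by $\tau$ and the sets $\{\rho_\nu>\beta\}$ with $\nu<\xi$. Hence $\ic\xi\tau\subseteq\tau_\xi$.
\end{proof}

\subsection{The completeness theorem}

Ranks can be described by closed formulas, which are variants of the worms used in \cite{FD}. Define $W^\lambda_\alpha$ by recursion on $\alpha$. Let $W^\lambda_0=\top$ and $W^\lambda_{\alpha+1}=\dia\lambda W^\lambda_\alpha$. If $\alpha$ is a limit, apply (A5) to the last term of its Cantor normal form to write $\alpha=\gamma+e^\delta\beta$ with $\gamma<\alpha$, $0<\beta<\alpha$ and $\delta>0$, and let
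\[W^\lambda_\alpha=\dia\lambda W^\lambda_\gamma\land W^{\lambda+\delta}_\beta.\]
Put $W_\alpha=W^0_\alpha$ and $\chi_\alpha=W_\alpha\land\neg\dia0W_\alpha$.

\begin{lemma}\label{worms}
In every $\ell$-polytopology:
\begin{enumerate}
\item $W^\lambda_\alpha$ is true at $x$ if $\rho_{1+\lambda}x=\alpha$, and false at $x$ if $\rho_{1+\lambda}x<\alpha$.
\item $\dia\lambda W^\lambda_\alpha$ is true at $x$ if, and only if, $\rho_{1+\lambda}x>\alpha$.
\end{enumerate}
So $\chi_\alpha$ is true exactly where $\rho_1=\alpha$. Moreover, $W_\alpha\in\mathcal L_\Lambda$ whenever $\alpha<e^\Lambda1$.
\end{lemma}

\begin{proof}
The second item follows from the first by (R1) and (R2). We prove the first by induction on $\alpha$; only the limit case needs comment. Let $r=\rho_{1+\lambda}x$. If $r=\alpha$, then $r>\gamma$ and $\ell^\delta r=\beta$, so both conjuncts hold. Conversely, if they hold, then $r=\gamma+s$ with $s>0$ and $\ell^\delta s\ge\beta$. By (A2), $s\ge e^\delta\beta$, so $r\ge\alpha$. For the last assertion, an induction shows that each modality in $W_\alpha^\lambda$ has the form $\lambda+\epsilon$ with $e^\epsilon1\le\alpha$.
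\end{proof}

We identify a class $A$ of ordinals with the subset $\rho^{-1}A$ of $X$, and write $f(x)$ for $f(\rho x)$ when $f$ is defined on ordinals. A \emph{periodic valuation} assigns a periodic class to each variable. It therefore makes sense over all scattered spaces at once.

\begin{theorem}\label{main}
Let $(X,\tau)$ be a scattered space, $x\in X$, and $\alpha=\ell\rho_\tau x$. For every formula $\varphi$ of $\glp$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\chi_\alpha\land\varphi$ is consistent with $\glp$.
\item $\varphi$ is satisfiable at $x$ in some $\bg$-polytopology over $(X,\tau)$.
\item $\varphi$ is satisfiable at $x$ in every $\bg$-polytopology over $(X,\tau)$.
\item Some periodic valuation makes $\varphi$ true at $x$ in the Icard polytopology over $(X,\tau)$.
\item Some periodic valuation makes $\varphi$ true at $x$ in every $\ell$-polytopology over $(X,\tau)$.
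\end{enumerate}
\end{theorem}

\begin{cor}\label{logic}
Let $\Lambda>0$ be an ordinal and $\mathfrak X$ any $\bg$-polytopology over a scattered space $(X,\tau)$.
\begin{enumerate}
\item If $ht(X,\tau)\ge e^{1+\Lambda}1$, then the $\mathcal L_\Lambda$-formulas valid in $\mathfrak X$ are exactly the theorems of $\glp_\Lambda$.
\item Otherwise, they are exactly the theorems of the proper normal extension of $\glp_\Lambda$ by the axiom $\neg W_H$, where $H=ht(X,\ic1\tau)$.
\end{enumerate}
The same holds for the Icard polytopology with periodic valuations.
\end{cor}

Call a class $A$ of ordinals \emph{$\xi$-open} if $\rho^{-1}A\in\tau_\xi$ in every $\ell$-polytopology over every scattered space. These are the two lemmas whose proofs are postponed.

\begin{lemma}[Splitting Lemma]\label{split}
Let $\xi>0$, let $\zeta_0,\dots,\zeta_{m-1}$ be ordinals, and let $\zeta$ be their maximum. There is a partition of $[0,\zeta]_\xi$ into periodic $\xi$-open classes $A_i\subseteq[0,\zeta_i]_\xi$, $i<m$, such that in every $\ell$-polytopology
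\[\rho_\xi x>\zeta\quad\text{implies}\quad x\in d_\xi\{y\in A_i:\rho_\xi y=\zeta_i\}\quad\text{for all }i<m.\]
\end{lemma}

\begin{lemma}[Derivative Lemma]\label{deriv}
For every periodic class $A$ and every $\xi>0$ there is a periodic class $A^*$ such that $d_\xi\,\rho^{-1}A=\rho^{-1}A^*$ in every $\ell$-polytopology over every scattered space.
\end{lemma}

\subsection{Realizing a consistent formula}

\begin{lemma}\label{realize}
Let the modalities of $\varphi$ be among $\lambda_0<\dots<\lambda_n$, and let $\varphi$ be consistent with $\glp_{\{\lambda_0,\dots,\lambda_n\}}$. There are an ordinal $h<e^{\lambda_n+1}1$ and a periodic valuation under which, in every $\ell$-polytopology, $\varphi$ is true at every point $x$ with $\rho_1x=h$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of subformulas of $\varphi$. The letters $\Gamma,\Delta$ range over maximal consistent sets of $\glp_{\{\lambda_0,\dots,\lambda_n\}}$. For $k\le n$, let $R_k$ be the canonical accessibility relation of $[\lambda_k]$, and let
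\[D_k(\Gamma)=\{\psi\in\Sigma:\dia{\lambda_k}\psi\in\Gamma\}.\]
Put $R_{n+1}=\varnothing$. The axioms give the following facts.
\begin{enumerate}[(i)]
\item $R_k$ is transitive and contains $R_{k+1}$.
\item If $\Gamma R_k\Delta$, then $(\Delta\cap\Sigma)\cup D_k(\Delta)\subseteq D_k(\Gamma)$.
\item If $\Gamma R_{k+1}\Delta$, then $D_k(\Delta)=D_k(\Gamma)$.
\item If $\psi\in D_k(\Gamma)$, there is $\Delta$ with $\Gamma R_k\Delta$, $\psi\in\Delta$, and $\psi\notin D_k(\Delta)$.
\end{enumerate}
Here (iii) uses (i), (ii) and the third axiom, and (iv) is L\"ob's axiom.

Put $\xi_k=1+\lambda_k$ for $k\le n$ and $\xi_{n+1}=\xi_n+1$. Let $\delta_k=-\xi_k+\xi_{k+1}$, $E_{n+1}=1$, and $E_k=e^{\delta_k}E_{k+1}$. For $k\le n$, $E_k$ is an additively indecomposable limit ordinal.

\begin{claim}
For all $k\le n+1$ and all $\Gamma$, there are $h<E_k$ and a function $f$ from $[0,h]_{\xi_k}$ to maximal consistent sets, with finite range and periodic fibers, such that:
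\begin{enumerate}[(a)]
\item $f(\alpha)=\Gamma$ if $\ell^{\xi_k}\alpha=h$, and $\Gamma R_kf(\alpha)$ if $\ell^{\xi_k}\alpha<h$;
\item in every $\ell$-polytopology, for $k\le i\le n$, $\psi\in\Sigma$, and $x\in\operatorname{dom}f$,
\[\psi\in D_i(f(x))\iff x\in d_{\xi_i}\{y\in\operatorname{dom}f:\psi\in f(y)\}.\]
\end{enumerate}
\end{claim}

We argue by downward induction on $k$, with a subsidiary induction on $|D_k(\Gamma)|$. For $k=n+1$, take $h=0$ and $f$ constant with value $\Gamma$.

Let $k\le n$. For each $\psi\in D_k(\Gamma)$ choose $\Delta_\psi$ as in (iv). By (ii), $D_k(\Delta_\psi)\subsetneq D_k(\Gamma)$, so the claim holds for $k$ and $\Delta_\psi$, say with $\zeta_\psi$ and $f_\psi$. Let $\theta$ be the least ordinal above all the $\zeta_\psi$; it is zero or a successor. Let $h^*$ and $g$ witness the claim for $k+1$ and $\Gamma$. Set
\[h=\theta+e^{\delta_k}h^*<E_k,\qquad P=\{\alpha:\theta\le\ell^{\xi_k}\alpha\le h\}.\]
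The class $P$ is periodic and $\xi_{k+1}$-open. If $\alpha\in P$, say $\ell^{\xi_k}\alpha=\theta+\beta$, then $\ell^{\xi_{k+1}}\alpha=\ell^{\delta_k}\beta$. This holds by (A3) if $\beta>0$, and because $\ell\theta=0$ if $\beta=0$. By (A2),
\begin{equation}\label{top}
\ell^{\xi_{k+1}}\alpha\le h^*,\quad\text{with equality exactly when }\ell^{\xi_k}\alpha=h.
\end{equation}
In particular, $g$ is defined on $P$. If $\theta>0$, the Splitting Lemma, applied to $\xi_k$ and the $\zeta_\psi$, partitions the rest of $[0,h]_{\xi_k}$ into classes $A_\psi\subseteq\operatorname{dom}f_\psi$. Define $f=g$ on $P$ and $f=f_\psi$ on $A_\psi$.

Condition (a) follows on $P$ from \eqref{top} and $R_{k+1}\subseteq R_k$. On $A_\psi$ it follows from $\Gamma R_k\Delta_\psi$ and transitivity.

Being a limit point is a local property. So (b) is inherited from $f_\psi$ on the $\xi_k$-open class $A_\psi$, and from $g$ on $P$ when $i>k$. There remains the case $x\in P$ and $i=k$. Here $f(x)=\Gamma$ or $\Gamma R_{k+1}f(x)$, so $D_k(f(x))=D_k(\Gamma)$ by (iii). If $\psi\in D_k(\Gamma)$, then by the Splitting Lemma $x$ is a $\tau_{\xi_k}$-limit of points $y\in A_\psi$ with $\rho_{\xi_k}y=\zeta_\psi$. These satisfy $\psi\in\Delta_\psi=f(y)$. Conversely, suppose $x$ is a $\tau_{\xi_k}$-limit of points $y$ with $\psi\in f(y)$. By (R1), one of them has $\rho_{\xi_k}y<\rho_{\xi_k}x\le h$. Then $\Gamma R_kf(y)$ by (a), so $\psi\in D_k(\Gamma)$ by (ii). This proves the claim.

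Apply the claim with $k=0$ to some $\Gamma$ containing $\varphi$, obtaining $h_0$ and $f$. Interpret each variable $p$ by $\{\alpha\in\operatorname{dom}f:p\in f(\alpha)\}$. The class $\operatorname{dom}f$ is $\xi_0$-open. So (b) and induction on $\psi\in\Sigma$ show that $\psi$ is true at $x\in\operatorname{dom}f$ if, and only if, $\psi\in f(x)$. Let $h=e^{\lambda_0}h_0$; then $h<e^{\lambda_0}E_0=e^{\lambda_n+1}1$. If $\rho_1x=h$, then $\rho_{\xi_0}x=h_0$, so $f(x)=\Gamma$ and $\varphi$ is true at $x$.
\end{proof}

Note that every ordinal $h$ is the value of $\rho_1$ at some point of some space: take the point $eh$ of a large ordinal with the initial segment topology.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1) and apply Lemma \ref{realize} to $\chi_\alpha\land\varphi$. The formula $\chi_\alpha$ is then true at a point with $\rho_1=h$ in some space, so $h=\alpha$ by Lemma \ref{worms}. Since $\rho_1x=\alpha$, we obtain (5). Clearly (5) implies (3), and (3) implies (2). Soundness and Lemma \ref{worms} show that (2) implies (1). Finally, by the Derivative Lemma, the truth set of a formula under a periodic valuation is the same in all $\ell$-polytopologies over $(X,\tau)$. So (4) and (5) are equivalent.
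\end{proof}

\begin{proof}[Proof of Corollary \ref{logic}]
The logic $\glp_\Lambda$ is sound for $\mathfrak X$. Suppose $ht(X,\tau)\ge e^{1+\Lambda}1$ and $\varphi$ is consistent with $\glp_\Lambda$. Lemma \ref{realize} gives $h<e^\Lambda1$. Then $X$ has a point of rank $eh$, and $\varphi$ is satisfiable there.

Suppose $ht(X,\tau)<e^{1+\Lambda}1$. Since $e^\Lambda1$ is a limit, $ht(X,\tau)\le e\beta$ for some $\beta<e^\Lambda1$, whence $H\le\beta$. By Lemma \ref{worms}, $\neg W_H$ belongs to $\mathcal L_\Lambda$ and is valid in $\mathfrak X$. It fails in $\bg$-polytopologies over taller spaces, so it is not a theorem of $\glp_\Lambda$. Now let $\varphi$ be consistent with the extension. Then $\varphi\land\neg W_H\land[0]\neg W_H$ is consistent with $\glp_\Lambda$; let $h$ be given by Lemma \ref{realize} for this formula. The last two conjuncts force $h<H$, by Lemma \ref{worms}. So $X$ has a point with $\rho_1=h$, and $\varphi$ is satisfiable there.

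All valuations used were periodic, so the last assertion follows from the Derivative Lemma.
\end{proof}

\begin{remark}
A $\vec\vartheta$-polytopology over $(X,\ic1\tau)$, in the sense of \cite{Agu}, consists of the levels $1,1+\vartheta_1,\dots,1+\vartheta_n$ of an $\ell$-polytopology that makes no proper extension at the other levels. So Lemma \ref{realize} contains the completeness theorem of \cite{Agu}, with its bound $e^{1+\vartheta_n}\omega$, and shows that every $\vec\vartheta$-polytopology over a space of that height is complete.
\end{remark}

\subsection{Three limitations}\label{sharp}

\begin{remark}
Rank preservation alone does not give completeness. Let $\tau_1$ be a maximal rank-preserving extension of $\ic1\tau$, and continue from $\tau_1$ as in a $\bg$-polytopology. The result validates $\glp$. But if $\rho_1x=1$ and $x\in d_1A$, then by maximality $\{x\}\cup(A\cap\{\rho_1=0\})$ is open. So the non-theorem $[0][0]\bot\to[0]p\lor[0]\neg p$ is valid.
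\end{remark}

\begin{remark}
Aguilera and Stepanov \cite{AS} showed, using closed formulas, that $\glp$ is not strongly complete for $\bg$-polytopologies. Fixing the rank does not help. Each finite subset of
\[\{\chi_\omega,\ \dia0p\}\cup\{[0](p\to\dia0^n\top):n<\omega\}\]
is satisfied at a point with $\rho_1=\omega$ by letting $p$ denote $\{\rho_1=n\}$ for large $n$. However, suppose $\rho_1x=\omega$ and $x\in d_1A$ in a $\bg$-polytopology. By Lemma \ref{bgmax}, for some $n$ all points of rank $n+1$ in some $\tau_1$-neighborhood of $x$ lie in $d_1A$. Hence $x\in d_1(A\cap\{\rho_1\le n\})$, and the whole set is not satisfiable.
\end{remark}

The canonical $\glp$-space generated by a topology adds only derived sets at successor stages and nothing at limits. Over a tall space, it never consists of rank-preserving extensions of the Icard topologies, because a proper extension at stage $\omega$ is unavoidable:

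\begin{prop}
Suppose $ht(X,\tau)>e^\omega\omega$. Let $(\tau_\xi)_{1\le\xi\le\omega+1}$ be a $\glp$-space in which each $\tau_\xi$ is a rank-preserving extension of $\ic\xi\tau$. Then $\tau_\omega$ is not generated by $\bigcup_{n<\omega}\tau_n$.
\end{prop}

\begin{proof}
Suppose it is. Take $x$ of rank $e^\omega\omega$, so that $\rho_nx=e^\omega\omega$ for $n<\omega$, $\rho_\omega x=\omega$, and $\rho_{\omega+1}x=1$. Let
\[A=\{z:\rho_nz=e^\omega n\text{ for some }0<n<\omega\}.\]
By (R2), every $\tau_n$-neighborhood of $x$ meets $A$, so $x\in d_\omega A$. Suppose $\rho_\omega y=k$ with $0<k<\omega$. Then $\{\rho_k>e^\omega(k-1)\}$ is a $\tau_\omega$-neighborhood of $y$. If $z\in A$ and $\rho_\omega z=n<k$, then $\rho_kz\le\rho_nz=e^\omega n$, so $z$ is not in this neighborhood. Thus $d_\omega A$ contains no point of finite $\tau_\omega$-rank. Since $d_\omega A\in\tau_{\omega+1}$, it follows from (R1) that $x$ is $\tau_{\omega+1}$-isolated, a contradiction.
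\end{proof}

\section{Proofs of the Splitting and Derivative Lemmas}\label{secsplit}

Throughout this section $\xi>0$ is fixed, and topological notions refer to $\tau_\xi$ in an arbitrary $\ell$-polytopology.

\subsection{Coordinates near a point}

Fix $\zeta$ and put $b=e^{\varsigma_\xi}\zeta$. For points of $[0,\zeta]_\xi$, write $(j,\beta)$ for the coordinates $c_{\xi,\zeta}$.

\begin{lemma}\label{open}
For $j_0\in J_\xi$ and $a\in\Ord$, the subclasses $\{j=j_0,\ \beta\le a\}$ and $\{j=j_0,\ \beta>a\}$ of $[0,\zeta]_\xi$ are $\xi$-open. If $\xi$ is a limit, they are even $(j_0+1)$-open. In particular, each cell $C_{\xi,\zeta}(i,m,a)$ and its complement in $[0,\zeta]_\xi$ are $\xi$-open.
\end{lemma}

\begin{proof}
If $\xi=\nu+1$, each of the two classes is the preimage under $\ell^\nu$ of a union of intervals $(\gamma_1,\gamma_2]$, possibly together with $\{0\}$. If $\xi$ is a limit, we may assume by Lemma \ref{coord} that $j_0$ is $\xi'$ or a successor. The classes are then defined by
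\[\ell^{j_0}\alpha\le\min(a,b)\qquad\text{and}\qquad a<\ell^{j_0}\alpha\le b,\]
respectively, together with $\ell^{j_0-1}\alpha>b$ if $j_0>\xi'$. In both cases Lemma \ref{ranks} applies.
\end{proof}

\begin{lemma}\label{near}
Suppose $\rho_\xi x>\zeta$.
\begin{enumerate}[(a)]
\item For each neighborhood $U$ of $x$ and all sufficiently large successors $j\in J_\xi$, every pair $(j,\beta)$ with $\beta\le b$ is the pair of coordinates of a point of $U$.
\item If $\xi$ is a limit or $\rho_\xi x=\zeta+1$, then for each $j_0\in J_\xi$ there is a neighborhood of $x$ in which all points of $[0,\zeta]_\xi$ have $j\ge j_0$.
\item If $\xi$ is a successor and $\rho_\xi x>\zeta+1$, then every neighborhood of $x$ contains points with all possible coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), a neighborhood of $x$ contains a point of rank $\zeta+1$. So for (a) we may assume $\rho_\xi x=\zeta+1$. Likewise, for (c) we may assume $\rho_\xi x=\zeta+2$. Lemma \ref{ranks}.\ref{key} is then available.

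\emph{Case I:} $\xi=\nu+1$. If $\rho_\xi x=\zeta+1$, then $\rho_\nu x=\omega^{\zeta+1}(\gamma+1)$ for some $\gamma$. The image $\rho_\nu[U]$ contains a final segment of this ordinal, which gives (a). The neighborhood
\[\{\omega^{\zeta+1}\gamma+\omega^\zeta j_0<\rho_\nu\le\rho_\nu x\}\]
gives (b). If $\rho_\xi x=\zeta+2$, then any final segment of $\rho_\nu x$ contains a whole interval $(\omega^{\zeta+1}\gamma,\omega^{\zeta+1}(\gamma+1))$, which gives (c).

\emph{Case II:} $\xi$ is a limit. For all large $\nu<\xi$, the image $\rho_\nu[U]$ contains every ordinal below $e^{\varsigma_\xi}(\zeta+1)$. This is an epsilon number above $b$. So for each $\beta\le b$ there is $y\in U$ with $\rho_\nu y=b+\omega^\beta$. Then $\rho_\nu y>b$ and $\rho_{\nu+1}y=\beta\le b$, so $y$ has coordinates $(\nu+1,\beta)$. This gives (a). For (b), $\rho_\xi x>\zeta$ implies $\rho_{j_0}x>b$ by (A2), and the neighborhood $\{\rho_{j_0}>b\}$ is as required.
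\end{proof}

\subsection{The partition}

\begin{proof}[Proof of the Splitting Lemma]
Renumber so that $\zeta_0=\zeta$. Put
\[A_i=C_{\xi,\zeta}(i,m,e^{\varsigma_\xi}\zeta_i)\quad(0<i<m),\qquad A_0=[0,\zeta]_\xi\setminus\bigcup_{0<i<m}A_i.\]
These classes are periodic and pairwise disjoint, and they are $\xi$-open by Lemma \ref{open}. By Lemma \ref{coord} and (A2), $A_i\subseteq[0,\zeta_i]_\xi$. For every $i<m$, a point with coordinates $(j,e^{\varsigma_\xi}\zeta_i)$, where $j\equiv i\pmod m$, lies in $A_i$ and has rank $\zeta_i$. By Lemma \ref{near}(a), such points occur in every neighborhood of any point of rank greater than $\zeta$.
\end{proof}

\subsection{The derivatives}

\begin{proof}[Proof of the Derivative Lemma]
Call a class \emph{clopen} if it is periodic and both it and its complement are $\xi$-open. Call it \emph{ranked} if membership of $\alpha$ depends only on $\ell^\xi\alpha$; ranked classes need not be periodic.

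\begin{claim}
Every periodic class is a Boolean combination of clopen classes, ranked classes, and cells of level $\xi$.
\end{claim}

The class $[0,\beta]_\mu$ is clopen if $\mu<\xi$ and ranked otherwise. Consider a cell $C=C_{\mu,\zeta}(i,m,a)$ with $\mu\ne\xi$. If $\mu<\xi$, it is clopen by Lemmas \ref{open} and \ref{ranks}. If $\xi\le\mu'$, it is ranked, since $c_{\mu,\zeta}(\alpha)$ is computed from $\ell^{\mu'}\alpha$.

The remaining case is $\mu'<\xi<\mu$. Then $\mu$ is a limit, $\mu'\le\xi'$, and $\varsigma_\xi<\varsigma_\mu$. Put $b=e^{\varsigma_\mu}\zeta$ and $K=[0,b]_{\xi'}$. The class $K$ is clopen and consists of the members of $[0,\zeta]_\mu$ whose first coordinate is at most $\xi'$. By Lemma \ref{open} applied to $\mu$, both $C\cap K$ and $K\setminus C$ are $(\xi'+1)$-open. So $C\cap K$ is clopen.

Outside $K$ we distinguish two cases. If $\xi=\xi'+1$, the first coordinate is at least $\xi$ there, so $C$ agrees with a ranked class. If $\xi$ is a limit, the same is true outside the ranked class $[0,b]_\xi$. On $[0,b]_\xi\setminus K$ we have $c_{\mu,\zeta}=c_{\xi,b}$, because $e^{\varsigma_\xi}b=b$, and so $C$ agrees there with $C_{\xi,b}(i,m,a)$. This proves the claim.

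It follows that $A$ is a finite union of classes $K\cap E$, where $K$ is clopen and
\[E=R\cap O_1\cap\dots\cap O_t.\]
Here $R$ is ranked, each $O_s$ is a cell $C_{\xi,\zeta_s}(\dots)$ or its complement in $[0,\zeta_s]_\xi$, and $\zeta_1\le\dots\le\zeta_t$. Since $d_\xi$ commutes with finite unions and $d_\xi(K\cap E)=K\cap d_\xi E$, it is enough to treat $E$.

Given $x$, let $s\le t$ be the number of indices $u$ with $\zeta_u<\rho_\xi x$. By Lemma \ref{open}, membership in each of $O_{s+1},\dots,O_t$ is constant near $x$. Hence, writing $Q_s=R\cap O_1\cap\dots\cap O_s$,
\[x\in d_\xi E\iff x\in O_{s+1}\cap\dots\cap O_t\ \text{ and }\ x\in d_\xi Q_s.\]
If $s=0$, then (R1) and (R2) show that $x\in d_\xi Q_0$ exactly when $R\neq\varnothing$ and $\rho_\xi x>\min\ell^\xi[R]$.

If $s>0$, then $Q_s\subseteq[0,\zeta_s]_\xi$, and by Lemma \ref{coord} membership in $Q_s$ depends only on $c_{\xi,\zeta_s}$. We apply Lemma \ref{near}. If $\xi$ is a limit or $\rho_\xi x=\zeta_s+1$, then $x\in d_\xi Q_s$ exactly when the first coordinates of members of $Q_s$ are unbounded in $J_\xi$. Otherwise, $x\in d_\xi Q_s$ exactly when $Q_s\ne\varnothing$.

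Thus $x\in d_\xi E$ is decided by membership of $\rho x$ in the classes $O_u$ and by comparing $\ell^\xi\rho x$ with finitely many ordinals. These comparisons have the form $\ell^\xi\rho x\le\beta$, and nothing depends on the space or the polytopology. This defines the required periodic class.
\end{proof}

\section{Linearly ordered modalities}\label{linear}

We now let $\Lambda$ be any nonempty linear order.

\begin{theorem}\label{lin}
The following are equivalent:
\begin{enumerate}[(1)]
\item No infinite descending sequence in $\Lambda$ has a lower bound in $\Lambda$.
\item Every formula consistent with $\glp_\Lambda$ is satisfiable in a $\glp_\Lambda$-space.
\item There is a single $\glp_\Lambda$-space in which every set of formulas consistent with $\glp_\Lambda$ is satisfiable.
\end{enumerate}
\end{theorem}

If $\Lambda$ satisfies (1) and has a least element, it is wellordered, and (2) follows from Corollary \ref{logic}. Otherwise there is no first topology from which to start a recursion, and we choose all the topologies simultaneously.

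\subsection{A space with no first topology}

\begin{lemma}\label{nofirst}
Suppose $\Lambda$ satisfies (1) and has no least element, and let $\kappa=e^{|\Lambda|^+}1$. There is a $\glp_\Lambda$-space in which every topology has height $\kappa$.
\end{lemma}

\begin{proof}
For $\nu\le\lambda$, the interval $[\nu,\lambda)$ is wellordered; let $o(\nu,\lambda)$ be its order type. Let $X$ be the set of sequences $x=(x_\lambda)_{\lambda\in\Lambda}$ of ordinals below $\kappa$ such that
\[x_\lambda=\ell^{o(\nu,\lambda)}x_\nu\quad\text{for all }\nu<\lambda.\]
Each $\beta<\kappa$ occurs as $x_\lambda$ for some $x\in X$: put $x_\nu=e^{o(\nu,\lambda)}\beta$ for $\nu<\lambda$, noting that $e^{o(\nu,\lambda)}$ fixes $\kappa$. Let $L_x$ be the set of $\nu$ for which $x_\nu$ is a nonzero limit ordinal. If $x_\lambda>0$, then $L_x$ contains all $\nu<\lambda$; in particular, $L_x$ is an initial segment. For $\beta<x_\lambda$, put
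\[B_x(\lambda,\beta)=\{y\in X:\beta\le y_\lambda<x_\lambda\}.\]
We need two facts.
\begin{enumerate}[(F1)]
\item Any finitely many of the sets $B_x(\lambda,\beta)$ have a common element.
\item If $x_\lambda>0$, then $\{y:y_\lambda<x_\lambda\}$ contains a finite intersection of sets $B_x(\nu,\beta)$ with $\nu<\lambda$.
\end{enumerate}
Both come from Lemma \ref{ranks} for the Icard polytopology over $\kappa$ with the initial segment topology $\iota$.

For (F1), consider $B_x(\nu_i,\beta_i)$ with $\nu_0<\dots<\nu_k$, and put $\delta_i=o(\nu_0,\nu_i)$. The set
\[\{\gamma<\kappa:\beta_i<\ell^{\delta_i}\gamma\le x_{\nu_i}\text{ for all }i<k\}\]
is an $\ic{\delta_k}\iota$-neighborhood of $x_{\nu_0}$. By (R2) it contains some $\gamma$ with $\ell^{\delta_k}\gamma=\beta_k$. Since $\beta_k\ne x_{\nu_k}$, we have $\ell^{\delta_i}\gamma\ne x_{\nu_i}$ for all $i$. So any $y$ with $y_{\nu_0}=\gamma$ will do.

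For (F2), choose $\nu_0<\lambda$ and put $\delta=o(\nu_0,\lambda)$. By (R1) for $\ic\delta\iota$, there are finitely many conditions $\ell^\epsilon\gamma>\beta$, with $\epsilon<\delta$ and $\beta<\ell^\epsilon x_{\nu_0}$, which together with $\gamma<x_{\nu_0}$ imply $\ell^\delta\gamma<x_\lambda$. Intersect $B_x(\nu_0,0)$ with the corresponding sets $B_x(\nu,\beta+1)$, where $o(\nu_0,\nu)=\epsilon$.

A family $(\F_x)_{x\in X}$ of filters on $X$ determines topologies
\[\sigma_\lambda=\{V\subseteq X: V\in\F_x\text{ whenever }x\in V\text{ and }x_\lambda>0\}.\]
They increase with $\lambda$, and also when the filters are enlarged. Call the family \emph{good} if, for every $x$:
\begin{enumerate}[(G1)]
\item $\F_x$ is generated by all the sets $B_x(\nu,\beta)$ with $\nu\in L_x$, together with some sets from $\bigcup_{\nu\in L_x}\sigma_\nu$;
\item every member of $\F_x$ meets every set $B_x(\lambda,\beta)$.
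\end{enumerate}
By (F1), the filters generated by the sets $B_x(\nu,\beta)$ with $\nu\in L_x$ form a good family. Pointwise unions of chains of good families are good. Fix a maximal good family. We show in four steps that $(X,(\sigma_\lambda)_{\lambda\in\Lambda})$ is as required.

\emph{Step 1: $\sigma_\lambda$ is scattered, with rank function $x\mapsto x_\lambda$.} By (F2), $\{y:y_\lambda<x_\lambda\}\in\F_x$ whenever $x_\lambda>0$. So $\{x\}\cup\{y:y_\lambda<x_\lambda\}$ is $\sigma_\lambda$-open for every $x$, which gives (R1). If $x\in V\in\sigma_\lambda$ and $\beta<x_\lambda$, then (G2) gives $y\in V$ with $\beta\le y_\lambda<x_\lambda$. Now (R2) follows by induction on $x_\lambda$.

\emph{Step 2: if $\nu\in L_x$, every member of $\F_x$ contains a set $O\cap B_x(\mu,\beta)$ with $\nu\le\mu\in L_x$ and $O\in\sigma_\mu\cap\F_x$.} For $\eta<\mu$, the set $\{y:y_\eta>\gamma\}$ is $\sigma_\mu$-open: if $z$ belongs to it and $z_\mu>0$, then $\eta\in L_z$ and the set contains $B_z(\eta,\gamma+1)$. Hence $B_x(\eta,\gamma+1)\in\sigma_\mu$. Given finitely many generators of $\F_x$, let $\mu$ be the largest of $\nu$ and the levels at which they occur. Replace each $B_x(\eta,\gamma)$ with $\eta<\mu$ by $B_x(\eta,\gamma+1)$, and let $O$ be the intersection of the generators other than the sets $B_x(\mu,\beta)$.

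\emph{Step 3: if $\nu\in L_x$ and $V\in\sigma_\nu$ meets every member of $\F_x$, then $V\in\F_x$.} Let $\F'$ be the proper filter generated by $\F_x$ and $V$. By maximality, it suffices to show that replacing $\F_x$ by $\F'$ gives a good family. Condition (G1) is clear, and so is (G2) for $\lambda\in L_x$. Let $\lambda\notin L_x$ and $\gamma<x_\lambda$. By Step 2, a given member of $\F'$ contains a set $O\cap B_x(\mu,\beta)$ with $\mu\in L_x$ and $O\in\sigma_\mu\cap\F'$. Note that $\mu<\lambda$. The open set $O$ meets every $B_x(\mu,\beta')$, so by Step 1 every ordinal below $x_\mu$ is the $\mu$-th coordinate of a point of $O$. Using (F1), choose $y\in B_x(\mu,\beta)\cap B_x(\lambda,\gamma)$, and then $z\in O$ with $z_\mu=y_\mu$. Then $z_\lambda=y_\lambda$, so $z\in O\cap B_x(\mu,\beta)\cap B_x(\lambda,\gamma)$.

\emph{Step 4: $d_{\sigma_\nu}A\in\sigma_\lambda$ for $\nu<\lambda$.} Let $x\in d_{\sigma_\nu}A$ with $x_\lambda>0$, so that $\nu\in L_x$. Let $C$ be the $\sigma_\nu$-closure of $A$. If $X\setminus C$ were in $\F_x$, then $\{x\}\cup(X\setminus C)$ would be $\sigma_\nu$-open, contrary to $x\in d_{\sigma_\nu}A$. By Step 3, $C\in\F_x$. By Step 2, $C\supseteq O\cap B_x(\mu,\beta)$ with $\nu\le\mu\in L_x$ and $O\in\sigma_\mu\cap\F_x$. Each point of $O\cap B_x(\mu,\beta+1)$ is a $\sigma_\mu$-limit of points $z\in O$ with $z_\mu=\beta$, and these lie in $C$. Thus
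\[O\cap B_x(\mu,\beta+1)\subseteq d_{\sigma_\mu}C\subseteq d_{\sigma_\nu}C=d_{\sigma_\nu}A,\]
and so $d_{\sigma_\nu}A\in\F_x$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{lin}]
\emph{(1) implies (2).} We may assume that $\Lambda$ has no least element. Let $\varphi$ be consistent, and take the space of Lemma \ref{nofirst}. Choose a non-maximal $\lambda$ below all modalities of $\varphi$. Let $\tau$ be an $\ell$-maximal $\ell$-extension of $\sigma_\lambda$, and let $(\tau_\xi)$ be a $\bg$-polytopology over $(X,\tau)$. For each $\mu\ge\lambda$, replace $\sigma_\mu$ by $\tau_{o(\lambda,\mu)}$. By Lemma \ref{bgmax}, the result is again a $\glp_\Lambda$-space. The modalities above $\lambda$ form a wellorder of some type $\Lambda^*<|\Lambda|^+$, and $ht(X,\tau)=\kappa\ge e^{1+\Lambda^*}1$. So $\varphi$ is satisfiable by Corollary \ref{logic}.

\emph{(2) implies (1).} Suppose $\mu_0>\mu_1>\dots>\nu$. In any $\glp_\Lambda$-space, let $A_k=d_{\sigma_{\mu_k}}X$. Then $A_{k+1}$ is a $\sigma_{\mu_k}$-open set containing $A_k$, so
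\[A_k\subseteq d_{\sigma_{\mu_k}}A_{k+1}\subseteq d_{\sigma_\nu}A_{k+1}.\]
Thus $\bigcup_kA_k$ has no $\sigma_\nu$-isolated point, and is therefore empty. So $\dia{\mu_0}\top$ is not satisfiable. It is nevertheless consistent. Indeed, a refutation would use only finitely many modalities, and for a finite order of modalities the formula is true somewhere in any $\bg$-polytopology over a tall enough space.

\emph{(2) implies (3).} We use Shehtman's ultrabouquets \cite{She}; for $\Lambda=\omega$, the passage from completeness to strong completeness is noted in \cite{Sha}. Let $\Gamma$ be consistent, let $I$ be the set of its finite subsets, and take an ultrafilter on $I$ containing $\{i:\psi\in i\}$ for each $\psi\in\Gamma$. For each $i\in I$, choose a model on a $\glp_\Lambda$-space $X_i$ and a point $x_i$ at which $i$ is true. Add a new point $y$ to the disjoint union of the $X_i$. Declare $V$ to be $\sigma_\lambda$-open if each $V\cap X_i$ is $\sigma_\lambda$-open and, in case $y\in V$, the set $V$ contains a punctured $\sigma_\lambda$-neighborhood of $x_i$ for almost all $i$.

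These topologies are scattered and increasing. By (R1), small punctured neighborhoods are open, so
\[y\in d_{\sigma_\lambda}A\iff x_i\in d_{\sigma_\lambda}(A\cap X_i)\text{ for almost all }i.\]
It follows that $\sigma_\lambda$-derived sets are $\sigma_\mu$-open for $\lambda<\mu$, so we have a $\glp_\Lambda$-space. Make a variable true at $y$ when it is true at almost all $x_i$. By induction the same equivalence holds for all formulas, so $\Gamma$ is true at $y$. The disjoint sum of these spaces, over all consistent $\Gamma$, witnesses (3). Finally, (3) trivially implies (2).
\end{proof}

\end{document}
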